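\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IA}{\mathbb{A}_f}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\frakv}{\mathfrak{v}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\Cl}{\operatorname{Cl}}
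\newcommand{\sn}{\operatorname{sn}}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Surjectivity of the Theta Lift]{Surjectivity of the Theta Lift onto Orthogonal Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $l\geq 3$ every Eisenstein series on $O(2,l)$ attached to a $0$-dimensional cusp is the additive Borcherds lift of a vector-valued Eisenstein series for a rescaled lattice. The lattice is arbitrary, and so is the subgroup of finite index. This yields an explicit functional equation. For the discriminant kernel we determine all rescalings that suffice. In particular, we obtain a necessary and sufficient local condition for the surjectivity of the usual lift, which Kiefer proved for even $l$ and lattices splitting two hyperbolic planes. For $l=2$ a class group obstructs surjectivity, even after rescaling.
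\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $L$ is an even lattice of signature $(2,l)$, $l\geq1$, with dual $L'$ and discriminant form $D=L'/L$. We assume that $V=L\otimes\IQ$ is isotropic, which is automatic for $l\geq3$. We fix an integer $\kappa\geq0$ and put $k=\kappa+1-\frac l2$. Let $\tilde\calK^+$ be one component of $\{Z\in V\otimes\IC\mid q(Z)=0,\ (Z,\overline Z)>0\}$ and write $Y=\Im(Z)$. The group $O^+(L)$ consists of the isometries of $L$ preserving $\tilde\calK^+$, and $\Gamma(L)$ is the subgroup acting trivially on $D$. To an element $\lambda$ of the set $\Iso_0(L')$ of primitive isotropic vectors in $L'$ one attaches, for $\Re(s)\gg0$, the Eisenstein series
$$\calE_{\kappa,\lambda}(Z,s):=\sum_{\nu\in\Gamma(L)\lambda}h_s(\nu,Z),\qquad h_s(\nu,Z):=\frac1{(\nu,Z)^{\kappa}}\left(\frac{q(Y)}{|(\nu,Z)|^2}\right)^s.$$

For even $l$, Kiefer \cite[Theorems 8.1 and 8.2]{Kiefer} computed the additive Borcherds lifts of the non-holomorphic Eisenstein series of weight $k$ for the Weil representation $\rho_L$. They span the same space as the sums of the $\calE_{\kappa,\lambda}$ over the fibres of
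$$\pi_L:\Gamma(L)\bs\Iso_0(L')\to\Iso(D),\qquad\lambda\mapsto\lambda+L,$$
where $\Iso(D)$ is the set of isotropic elements of $D$. When $L$ splits two hyperbolic planes, $\pi_L$ is bijective by Eichler's criterion \cite[Lemma 4.4]{FH}. Then each $\calE_{\kappa,\lambda}$ is a lift and inherits a functional equation. The same hypothesis appears in the surjectivity results of \cite{Kiefer2}, and it is the setting of \cite{Schaps} and \cite{KSR}, where the holomorphic Eisenstein series are studied.

We remove this hypothesis, together with the condition on the parity of $l$. The lift for $L$ itself is not always surjective, so we also use the rescaled lattices $L(N)$. They have the same symmetric domain as $L$ and the discriminant forms $D_N=(L'/NL,q/N)$. For $\beta\in\Iso(D_N)$ let $\Phi_{N,\beta}(Z,s)$ be the lift of the corresponding Eisenstein series for $\rho_{L(N)}$. A linear combination of these functions, with coefficients meromorphic in $s$, is called a \emph{lift of level $N$}. Let $N_L$ be the product of the primes $p$ with
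$$\dim_{\mathbb F_p}D/pD\geq\max(1,l-1),$$
where the factor $2$, if it occurs, is replaced by $8$.

\begin{thm}[{see Theorem \ref{thm:all}}]
Let $l\neq2$ and $N=N_L$. Then every $\calE_{\kappa,\lambda}$ is a lift of level $N$. With the M\"obius function $\mu$ we have
$$\calE_{\kappa,\lambda}(Z,s)=\frac{(-2\pi i)^\kappa\pi^s}{N^{s+\kappa}\Gamma(s+\kappa)}\sum_{\beta\in\Iso(D_N)}\Bigg(\sum_{\substack{n\geq1\\ n\beta\in\Gamma(L)\lambda+NL}}\frac{\mu(n)}{n^{2s+\kappa}}\Bigg)\Phi_{N,\beta}(Z,s).$$
For $l\geq3$ the same holds, with a suitable $N$, for every subgroup of finite index in $O^+(L)$ in place of $\Gamma(L)$.
\end{thm}

As a consequence, the scattering matrix of the orthogonal Eisenstein series is given by an explicit formula in terms of the Weil representation, see Corollary \ref{cor:FE}.

Next we determine which levels suffice. Let $l\geq3$. The image $I_L$ of $\pi_L$ is described by conditions modulo $p$ in Theorem \ref{thm:cusps}. For $\delta\in I_L$ let $K_\delta$ be an even lattice of signature $(1,l-1)$ with discriminant form $\delta^\perp/\langle\delta\rangle$. For an even $\IZ_p$-lattice $M$ let
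$$\Sigma(M)\subseteq\Omega_p:=\{\pm1\}\times\IZ_p^\times/\IZ_p^{\times2}$$
be the image of its discriminant kernel under determinant and spinor norm. Lemma \ref{lem:table} lists these groups for all $p$, including $p=2$. Consider the finite group
\begin{equation}\label{eq:G}
G_\delta:=\Big(\prod_p\Omega_p/\Sigma(K_\delta\otimes\IZ_p)\Big)\Big/\langle(-1,-1)\rangle.
\end{equation}
Let $F_\delta\subseteq G_\delta$ be the image of $\prod_p\Sigma(L\otimes\IZ_p)$ and let $\varepsilon_\delta\in G_\delta$ be the class of $(1,-1)$. We will show that the fibre $\pi_L^{-1}(\delta)$ is a torsor under $F_\delta$. This leads to

\begin{thm}[{see Theorem \ref{thm:criterion}}]
Let $l\geq3$. Every $\calE_{\kappa,\lambda}$ is a lift of level $1$ if and only if the following holds for all $\delta\in I_L$:
\begin{enumerate}[(a)]
\item $F_\delta=1$, if $2\delta\neq0$;
\item $F_\delta=\{1,\varepsilon_\delta\}$, if $2\delta=0$ and $\kappa$ is even;
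\item $\varepsilon_\delta=1$, if $2\delta=0$ and $\kappa$ is odd.
\end{enumerate}
In particular, this depends only on the genus of $L$ and the parity of $\kappa$.
\end{thm}

Theorem \ref{thm:criterion} gives the corresponding criterion for every level $N$, and the dimension of the space of lifts. Two special cases are

\begin{cor}[{see Corollaries \ref{cor:bij} and \ref{cor:prime}}]
Let $l\geq3$.
\begin{enumerate}[(i)]
\item If $D$ is generated by $l-2$ elements, then the lift of level $1$ is bijective.
\item Let $L$ have prime level $p$ and $|D|=p^n$. The lift of level $1$ fails to be surjective exactly when $p$ is odd, $(-1)^\kappa=\left(\frac{-1}p\right)$, and either $n=l$ and $L$ splits a hyperbolic plane, or $n=l-1$ and $l\equiv2,4\bmod8$.
\end{enumerate}
\end{cor}

For every $l\geq3$ there are infinitely many lattices for which $N_L$ is the smallest sufficient level (Example \ref{ex:sharp}). The case $l=2$ has to be excluded above:

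\begin{thm}[{see Theorem \ref{thm:two} and Example \ref{ex:two}}]
For $l=2$, a linear combination of the $\calE_{\kappa,\lambda}$ is a lift of some level if and only if its coefficient function is constant on the spinor genera in $\Iso_0(L')$. There are series $\calE_{\kappa,\lambda}$ which are not a lift of any level.
\end{thm}

For $l\leq2$ we do not give a criterion in terms of the genus for surjectivity at level $1$.

The existence of a continuation and of a functional equation is part of the theory of Langlands \cite{Langlands}. The principle that theta integrals of Eisenstein series unfold to Eisenstein series is familiar in the adelic setting, see \cite{KR}. Sections \ref{sec:lift} and \ref{sec:periodic} follow \cite{Kiefer} and extend what we need to odd $l$. Rescaled lattices were used in \cite{AE} to obtain the twisted theta functions of \cite{BO} in signature $(2,1)$. The groups $\Sigma(M)$ and quotients like \eqref{eq:G} are due to Miranda and Morrison \cite{MM}, and counting orbits of vectors by strong approximation goes back to Kneser \cite{Kneser1}. For lattices splitting one hyperbolic plane that come from K3 surfaces, Ma \cite{Ma1}, \cite{Ma2} related the cusps to double cosets attached to the classes in the genus of $K_\delta$. A recent extension of Eichler's criterion to sublattices, under local splitting hypotheses, is given in \cite{Ludwig}.

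\section{Theta Lifts of Vector-Valued Eisenstein Series}\label{sec:lift}

We realize $L(N)$ as the module $NL$ with the quadratic form $q/N$, so that its dual is $L'$. Let $\rho_N$ be its Weil representation on $\IC[D_N]$, as in \cite{Borcherds}. We identify a function $\frakv$ on $\Iso(D_N)$ with the vector $\sum_\beta\frakv(\beta)\frake_\beta$, and we say that a function has \emph{parity $\kappa$} if $\frakv(-\beta)=(-1)^\kappa\frakv(\beta)$. For $\tau=u+iv$ in the upper half-plane and $\Re(s)\gg0$ put
$$E_{k,\frakv}(\tau,s):=\frac12\sum_{M\in\langle T\rangle\bs\Mp_2(\IZ)}(v^s\frakv)|_{k,\rho_N}M,\qquad T=\left(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),1\right).$$
This depends only on the component of $\frakv$ of parity $\kappa$.

We recall the following facts, which hold for integral and half-integral $k$, see \cite[p.~372]{Hejhal} and \cite{BK}. The series extends meromorphically to $s\in\IC$. It grows at most polynomially as $v\to\infty$, locally uniformly in $s$ away from the poles. For $\frakv$ of parity $\kappa$ its constant term is $2v^s\frakv+2v^{1-k-s}C_N(s)\frakv$ with a meromorphic matrix $C_N(s)$, and
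\begin{equation}\label{eq:vvFE}
E_{k,\frakv}(\tau,s)=E_{k,C_N(s)\frakv}(\tau,1-k-s).
\end{equation}
For $\Re(s)\gg0$ the usual computation of the constant term gives
$$(C_N(s)\frakv)(\beta)=\frac{2^{2-k-2s}\pi\,\Gamma(2s+k-1)}{e^{\pi ik/2}\,\Gamma(s)\Gamma(s+k)}\sum_{c\geq1}\frac1{c^{2s+k}}\sum_{d\in(\IZ/c\IZ)^\times}\langle\rho_N(M_{c,d})^{-1}\frakv,\frake_\beta\rangle,$$
where $M_{c,d}=\left(\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right),\sqrt{c\tau+d}\right)$ and $\langle\cdot,\cdot\rangle$ is the standard hermitian product, linear in the first variable. In particular, $C_N(s)$ commutes with $O(D_N)$.

Let $\lambda_Z$ and $\lambda_{Z^\perp}$ be the projections of $\lambda$ to the plane spanned by $\Re(Z),\Im(Z)$ and to its orthogonal complement, and write $e(x)=e^{2\pi ix}$. By \cite[Theorem 4.1]{Borcherds} the function
$$\Theta_N(\tau,Z):=\frac{v^{l/2}}{2(2i)^\kappa}\sum_{\lambda\in L'}\frac{(\lambda,Z)^\kappa}{q(Y)^\kappa}\,e\left(\frac{\tau q(\lambda_Z)+\overline\tau q(\lambda_{Z^\perp})}N\right)\frake_{\lambda+NL}$$
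is modular of weight $k$ for $\rho_N$. Up to the sign $(-1)^\kappa$ it is the kernel used in \cite{Kiefer} for the lattice $L(N)$. With the standard fundamental domain $\calF$ we set
$$\Phi_{N,\frakv}(Z,s):=\CT_{t=0}\lim_{R\to\infty}\int_{\calF\cap\{v\leq R\}}\langle E_{k,\frakv}(\tau,s),\Theta_N(\tau,Z)\rangle v^{k-t}\frac{\mathrm du\,\mathrm dv}{v^2},$$
where $\CT_{t=0}$ is the constant term of the continuation from $\Re(t)\gg0$. We write $\Phi_{N,\beta}$ if $\frakv=\frake_\beta$, and we abbreviate
$$w:=2s+\kappa,\qquad\xi_N(s):=\frac{N^{s+\kappa}\Gamma(s+\kappa)}{(-2\pi i)^\kappa\pi^s}.$$
The substitution $s\mapsto1-k-s$ sends $w$ to $l-w$. For even $l$ the next lemma is contained in \cite[Theorems 4.1 and 5.1]{Kiefer}, and the same argument works in general.

\begin{lem}\label{lem:unfold}
The function $\Phi_{N,\frakv}(Z,s)$ is meromorphic in $s\in\IC$. For $\frakv$ of parity $\kappa$ it satisfies $\Phi_{N,\frakv}(Z,s)=\Phi_{N,C_N(s)\frakv}(Z,1-k-s)$. For all $\frakv$ and $\Re(s)\gg0$ we have
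$$\Phi_{N,\frakv}(Z,s)=\xi_N(s)\sum_{\substack{\lambda\in L'\setminus\{0\}\\q(\lambda)=0}}\frakv(\lambda+NL)\,h_s(\lambda,Z).$$
\end{lem}

\begin{proof}
We may assume that $\frakv$ has parity $\kappa$, since both sides vanish for the opposite parity. The part of $\Theta_N$ with $\lambda\neq0$ decays exponentially as $v\to\infty$, so it contributes a meromorphic function of $s$. The term $\lambda=0$ is present only for $\kappa=0$. Its contribution from $v\geq1$ is
\begin{multline*}
\CT_{t=0}\int_1^\infty\Big(\frakv(0)v^s+(C_N(s)\frakv)(0)v^{1-k-s}\Big)v^{-1-t}\,\mathrm dv\\
=-\frac{\frakv(0)}s-\frac{(C_N(s)\frakv)(0)}{1-k-s}.
\end{multline*}
The rest of $\calF$ is compact. This proves the continuation, and the functional equation follows from \eqref{eq:vvFE}.

Put $\psi(\tau)=\langle\frakv,\Theta_N(\tau,Z)\rangle v^{s+k}$. As $\Theta_N$ is modular, the integrand is $2v^{-t}\sum_M\psi(M\tau)$, where $M$ runs through $\operatorname{PSL}_2(\IZ)$ modulo translations on the left. As $v\to0$, the theta function is bounded by a power of $v^{-1}$. Hence for $\Re(s)\gg0$ the terms $M\neq1$ need no regularization, and they unfold to an integral over the complement of $\calF$ in the strip $|u|\leq\frac12$. Therefore
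$$\Phi_{N,\frakv}(Z,s)=2\int_0^1\!\!\int_0^1\psi(\tau)\frac{\mathrm du\,\mathrm dv}{v^2}+2\CT_{t=0}\int_1^\infty\!\!\int_0^1\psi(\tau)v^{-t}\frac{\mathrm du\,\mathrm dv}{v^2}.$$
The integration over $u$ keeps the terms with $q(\lambda)=0$. For $\kappa=0$ the two contributions $\pm\frakv(0)/s$ of $\lambda=0$ cancel. For isotropic $\lambda\neq0$ we have $q(\lambda_Z)-q(\lambda_{Z^\perp})=|(\lambda,Z)|^2/(2q(Y))$. So $\frakv(\lambda+NL)$ gets multiplied by
\[
\frac{(\lambda,\overline Z)^\kappa}{(-2i)^\kappa q(Y)^\kappa}\int_0^\infty\exp\left(-\frac{\pi v|(\lambda,Z)|^2}{Nq(Y)}\right)v^{s+\kappa-1}\,\mathrm dv=\xi_N(s)h_s(\lambda,Z).\qedhere
\]
\end{proof}

\section{Orthogonal Eisenstein Series with Periodic Coefficients}\label{sec:periodic}

Let $\calM$ be the field of meromorphic functions of $s\in\IC$. Spans and dimensions are taken over $\calM$, and $\frakv\mapsto\Phi_{N,\frakv}$ is extended $\calM$-linearly. For a function $f:\Iso_0(L')\to\calM$ with finitely many values we put
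$$\calE_f(Z,s):=\sum_{\lambda\in\Iso_0(L')}f(\lambda)h_s(\lambda,Z).$$
Comparison with the Epstein zeta function of the majorant shows absolute convergence for $\Re(w)>l+2$. Only the component of $f$ of parity $\kappa$ matters, and we call this component the \emph{coefficient function} of the series.

A subgroup $\Gamma\subseteq O^+(L)$ of finite index has finitely many orbits on $\Iso_0(L')$. We write $\Eis_\kappa(\Gamma)$ for the space of all $\calE_f$ with $\Gamma$-invariant $f$. Thus $\Eis_\kappa(\Gamma(L))$ is spanned by the $\calE_{\kappa,\lambda}$. (In \cite{Kiefer} these series are indexed by the primitive vectors $m\lambda$ of $L$, which changes them by the factor $m^{-w}$.)

\begin{lem}\label{lem:indep}
The series $\calE_f$ determines its coefficient function.
\end{lem}

\begin{proof}
Let $z\in\Iso_0(L')$. Choose an isotropic $\tilde z\in V$ with $(z,\tilde z)=1$ and a real vector $y\perp z,\tilde z$ with $q(y)=1$. For the right sign of $y$ we have $Z_t=t^2z+\tilde z+ity\in\tilde\calK^+$ for $t>0$. Write an isotropic vector as $\lambda=az+b\tilde z+cy+x$, with $x$ in the negative definite complement. Then $ab+c^2+q(x)=0$, and hence
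$$|(\lambda,Z_t)|^2=a^2+b^2t^4+2t^2(c^2-q(x)).$$
This is non-decreasing in $t$ and tends to infinity unless $\lambda\in\IR z$. By dominated convergence, $t^{-2s}\calE_f(Z_t,s)$ tends to $f(z)+(-1)^\kappa f(-z)$ as $t\to\infty$.
\end{proof}

\begin{defn}
We call $f$ \emph{$N$-periodic} if $f(\lambda)$ depends only on $\lambda+NL$. We then also regard $f$ as a function on $\Iso(D_N)$, equal to zero on the classes that do not meet $\Iso_0(L')$. Conversely, every function on $\Iso(D_N)$ defines an $N$-periodic function on $\Iso_0(L')$.
\end{defn}

On functions on $\Iso(D_N)$ consider, for $\Re(w)>1$, the operators
$$(\calZ(w)\frakv)(\beta):=\sum_{n\geq1}\frac{\frakv(n\beta)}{n^w},\qquad(\calZ(w)^{-1}\frakv)(\beta)=\sum_{n\geq1}\frac{\mu(n)\frakv(n\beta)}{n^w}.$$
They are mutually inverse by M\"obius inversion, and they commute with $O(D_N)$. The entries of $\calZ(w)$ are finite sums of partial zeta functions, so both operators are meromorphic on $\IC$. For even $l$ the first assertion of the following theorem restates \cite[Theorem 8.2]{Kiefer}.

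\begin{thm}\label{thm:periodic}
Let $f$ have parity $\kappa$. Then $\calE_f$ is a lift of level $N$ if and only if $f$ is $N$-periodic. For every $N$-periodic $f$ we have
\begin{equation}\label{eq:inverse}
\calE_f(Z,s)=\xi_N(s)^{-1}\Phi_{N,\calZ(w)^{-1}f}(Z,s).
\end{equation}
If every class in $\Iso(D_N)$ meets $\Iso_0(L')$, then the lift $E_{k,\frakv}\mapsto\Phi_{N,\frakv}$ is injective.
\end{thm}

\begin{proof}
A non-zero isotropic vector of $L'$ is uniquely of the form $n\lambda$ with $n\geq1$ and $\lambda\in\Iso_0(L')$, and $h_s(n\lambda,Z)=n^{-w}h_s(\lambda,Z)$. So Lemma \ref{lem:unfold} reads
\begin{equation}\label{eq:lift}
\Phi_{N,\frakv}(Z,s)=\xi_N(s)\calE_{\calZ(w)\frakv}(Z,s).
\end{equation}
Since $\calZ(w)$ is invertible and preserves the parity, all assertions follow from Lemma \ref{lem:indep}.
\end{proof}

It remains to decide when the cusps are separated by congruences.

\section{Local Discriminant Kernels}

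Write $r_x(z)=z-\frac{(x,z)}{q(x)}x$ for the reflection in $x$. On the orthogonal group of a quadratic space let $\sigma=(\det,\sn)$ be the pair of determinant and spinor norm, normalized by $\sigma(r_x)=(-1,q(x))$.

In this section $M$ is a non-degenerate $\IZ_p$-lattice with $q(M)\subseteq\IZ_p$. Let $\tilde O(M)$ be the group of isometries $g$ with $(g-1)M'\subseteq M$, and let $\Sigma(M)=\sigma(\tilde O(M))$. If $x\in M$ and $q(x)$ is a unit, then $r_x\in\tilde O(M)$. Next, let $x,y\in M$ be such that
$$n(x,y):=1+(x,y)+q(x)q(y)$$
is a unit. In the Clifford algebra we have $(1+xy)(1+yx)=n(x,y)$, and $xyz-zxy=(y,z)x-(x,z)y$ for every vector $z$. Hence conjugation by $1+xy$ is the isometry
\begin{equation}\label{eq:g}
g_{x,y}(z)=z+\frac{(y,z)}{n(x,y)}\big(x+(x,y)x-q(x)y\big)-\frac{(x,z)}{n(x,y)}\big(y+q(y)x\big).
\end{equation}
It lies in $\tilde O(M)$ and satisfies $\sigma(g_{x,y})=(1,n(x,y))$. If $x$ and $y$ lie in a submodule $P\subseteq M$, we call these isometries $r_x$ and $g_{x,y}$ \emph{elementary over $P$}. They fix $P^\perp$ pointwise. The next lemma is a form of Witt's theorem over local rings, compare \cite[\S4]{Kneser2}.

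\begin{lem}\label{lem:move}
Let $\lambda,\nu\in M'$ satisfy $q(\lambda)=q(\nu)$, $y:=\lambda-\nu\in P$ and $(\lambda,P)=(\nu,P)=\IZ_p$. If $q(y)$ is a unit, then $r_y\lambda=\nu$. Otherwise there is an $x\in P$ with $(\nu,x)=1$ and $(\lambda,x)\in\IZ_p^\times$, and for each such $x$ we have
$$n(x,y)=(\lambda,x)+q(x)q(y)\in\IZ_p^\times,\qquad g_{x,y}\lambda=\nu.$$
\end{lem}

\begin{proof}
From $q(\lambda)=q(\nu)$ we get $(\lambda,y)=q(y)$, which settles the first case. The vector $x$ exists because $P/pP$ is not a union of two proper subspaces. We have $1+(x,y)=(\lambda,x)$. This gives the value of $n(x,y)$, and \eqref{eq:g} becomes $g_{x,y}\lambda=\lambda-y$.
\end{proof}

\begin{lem}\label{lem:generate}
Two primitive vectors of $M'$ lie in the same $\tilde O(M)$-orbit if and only if they have the same norm and are congruent modulo $M$. The group $\tilde O(M)$ is generated by the elementary isometries over $M$. The stabilizer of a primitive $\lambda\in M'$ is generated by those over $M\cap\lambda^\perp$.
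\end{lem}

\begin{proof}
The first claim is Lemma \ref{lem:move} with $P=M$. Let $\lambda_1,\dots,\lambda_m$ be a basis of $M'$ and $P_j=M\cap\lambda_1^\perp\cap\dots\cap\lambda_{j-1}^\perp$. The dual basis shows $(\lambda_j,P_j)=\IZ_p$. Suppose that $g\in\tilde O(M)$ fixes $\lambda_1,\dots,\lambda_{j-1}$. Then $gP_j=P_j$, so $(g\lambda_j,P_j)=\IZ_p$, and $\lambda_j-g\lambda_j\in P_j$. Lemma \ref{lem:move} gives an elementary $g_1$ over $P_j$ such that $g_1^{-1}g$ fixes $\lambda_1,\dots,\lambda_j$. Induction proves the second claim, and the choice $\lambda_1=\lambda$ proves the third.
\end{proof}

In particular $\Sigma(M)\subseteq\Omega_p$. These groups were computed in \cite{MM}. We derive them in the form that we need. Let $n_p(M)$ be the rank of the bilinear form on $M/pM$.

\begin{lem}\label{lem:table}
\begin{enumerate}[(i)]
\item If $q(M)$ contains a unit, then $\Sigma(M)$ is generated by the pairs $(-1,a)$ with $a\in q(M)\cap\IZ_p^\times$. If $n_p(M)\geq2$, then $\Sigma(M)=\Omega_p$.
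\item If $q(M)\subseteq p\IZ_p$, then $\Sigma(M)$ is trivial, with two exceptions for $p=2$. It equals $\{1\}\times\{1,3,5,7\}$ if $(M,M)=2\IZ_2$. It equals $\{1\}\times\{1,5\}$ if $(M,M)=4\IZ_2$ and $\frac14(\cdot,\cdot)$ has rank at least $2$ modulo $2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $n_p(M)\geq2$, then $M$ represents all units by Hensel's lemma, and we are done. Let $n_p(M)\leq1$. For odd $p$ we have $q\equiv a\ell^2\bmod p$ with a linear form $\ell$ and $a\in\IZ_p$. Then $n(x,y)\equiv(1+a\ell(x)\ell(y))^2$, so $\sigma(g_{x,y})=1$, and Lemma \ref{lem:generate} gives the result.

For $p=2$ the number $n_2(M)$ is even. Hence $(M,M)\subseteq2\IZ_2$ and $q$ is linear modulo $2$. Suppose that $q(x_0)$ is odd for some $x_0\in M$. In the preceding proof take the basis dual to a basis of $M$ ending with $x_0$. Then $x_0\in P_j$ for all $j$, so $q$ is a non-zero linear form on $P_j/2P_j$. The vectors $\lambda_j$ and $g\lambda_j$ induce the same linear form on this space. So in Lemma \ref{lem:move} we can always choose $x$ with $q(x)$ odd. The identity $q(x)(1+xy)=x(x+q(x)y)$ then writes $g_{x,y}$ as a product of two elementary reflections. This proves (i).

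Finally let $q(M)\subseteq2\IZ_2$. Then $\Sigma(M)$ is generated by the pairs $(1,n(x,y))$ with $x,y\in M$. If $(x,y)\equiv2\bmod4$, the two numbers $n(\pm x,y)$ are $3$ and $7$ modulo $8$ in some order. If $b=\frac14(\cdot,\cdot)$ is integral, then
$$n(x,y)\equiv1+4\big(b(x,x)b(y,y)-b(x,y)^2\big)\bmod8.$$
The value $5$ occurs exactly when $b$ modulo $2$ has a non-degenerate plane, that is, when its rank is at least $2$.
\end{proof}

\section{Zero-Dimensional Cusps}

We return to the lattice $L$. An index $p$ denotes $p$-adic completion, and $\IA$ is the ring of finite adeles. Let
$$\calU_N=\prod_p\calU_{N,p}\subseteq O(V)(\IA),\qquad\calU_{N,p}=\{g\in O(V_p)\mid(g-1)L'_p\subseteq NL_p\}=\tilde O(L(N)_p).$$
We always compute $\sigma$ with respect to $q$. For $p\nmid N$ we have $\sigma(\calU_{N,p})=\Sigma(L_p)$. For $p\mid N$ the group $\calU_{N,p}$ lies in $SO(V_p)$ by Lemma \ref{lem:table}, and there the spinor norm is unaffected by rescaling. So $\sigma(\calU_{N,p})=\Sigma(L(N)_p)$, which is trivial if $p$ is odd or $8\mid N$. Lemma \ref{lem:generate} for $L(N)$ shows that for $\lambda,\nu\in\Iso_0(L')$
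\begin{equation}\label{eq:local}
\nu\equiv\lambda\bmod NL\iff\nu\in\calU_N\lambda.
\end{equation}

A rational isometry $g$ lies in $O^+(V)$ if and only if $\det(g)\sn(g)>0$, and $\Gamma(L)=O^+(V)\cap\calU_1$. The spinor norm of a rational element of $\calU_1$ has even valuation at all primes, so it is $\pm1$. Hence
\begin{equation}\label{eq:sigmaGamma}
\sigma(\Gamma(L))\subseteq\{(1,1),(-1,-1)\}.
\end{equation}

Let $\lambda\in\Iso_0(L')$ and $\delta=\lambda+L$. The lattice
$$K_\delta:=(L\cap\lambda^\perp)/(L\cap\IQ\lambda)$$
is even of signature $(1,l-1)$, and by \eqref{eq:local} its genus depends only on $\delta$. Its dual is $(L'\cap\lambda^\perp)/\IZ\lambda$. Since $(\lambda,L)=\IZ$, the module $L'\cap\lambda^\perp$ maps onto $\delta^\perp\subseteq D$. So the discriminant form of $K_\delta$ is $\delta^\perp/\langle\delta\rangle$, which together with the signature determines the genus \cite[Corollary 1.9.4]{Nikulin}.

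Put $W=K_\delta\otimes\IQ$. The stabilizer of $\lambda$ in $O(V)$ is $H=W\rtimes O(W)$, and on $H$ the map $\sigma$ factors through $O(W)$. The elementary isometries over $L_p\cap\lambda^\perp$ induce exactly the elementary isometries of $K_{\delta,p}$. By Lemma \ref{lem:generate},
\begin{equation}\label{eq:stab}
H(\IQ_p)\cap\calU_{1,p}\ \text{ has image }\ \tilde O(K_{\delta,p})\ \text{ in }\ O(W_p).
\end{equation}
Restricting a bilinear form to a hyperplane lowers its rank by at most $2$, and $n_p(L_p)=l+2-\dim D/pD$. Therefore Lemma \ref{lem:table} gives
\begin{equation}\label{eq:good}
\Sigma(K_{\delta,p})=\Omega_p\qquad\text{if }l\geq2\text{ and }p\nmid N_L.
\end{equation}

We will use two classical results on an indefinite rational quadratic space $V_0$ of dimension at least $3$, see \cite[91:6, 101:8, 104:4]{OMeara} and \cite[Theorem 7.12]{PlR}.
\begin{enumerate}
\item[(S1)] For $F=\IQ$ and $F=\IQ_p$ the map $\sigma:O(V_0\otimes F)\to\{\pm1\}\times F^\times/F^{\times2}$ is onto.
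\item[(S2)] (Strong approximation.) The group $\Spin(V_0)(\IQ)$ is dense in $\Spin(V_0)(\IA)$. The kernel of $\sigma$ in $O(V_0)$ is dense in the kernel of $\sigma$ in $O(V_0)(\IA)$.
\end{enumerate}
They apply to $V$, and for $l\geq3$ they apply to $W$. Since $W$ is dense in $W\otimes\IA$, they then hold for $H$ as well.

\begin{defn}
Let $l\geq3$ and $\delta\in I_L$. The group $G_\delta$ of \eqref{eq:G} is finite by \eqref{eq:good}. We let $F_\delta(N)$ be the image of $\sigma(\calU_N)$ in $G_\delta$, so that $F_\delta=F_\delta(1)$. For $\lambda,\nu\in\Iso_0(L')$ in the class $\delta$ choose $u\in\calU_1$ with $u\lambda=\nu$, and let $[\nu:\lambda]\in F_\delta$ be the class of $\sigma(u)$.
\end{defn}

By \eqref{eq:stab} this class does not depend on $u$, and Lemma \ref{lem:move} computes it explicitly. Clearly $[\nu_2:\lambda]=[\nu_2:\nu_1][\nu_1:\lambda]$. The following is Eichler's criterion for isotropic vectors in an arbitrary lattice.

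\begin{thm}\label{thm:cusps}
Let $l\geq3$ and $\delta\in\Iso(D)$.
\begin{enumerate}[(i)]
\item We have $\delta\in I_L$ if and only if for each prime $p$ the class $\delta$ contains a vector $x\notin pL'$ with $q(x)\in p\IZ$. This condition holds at $p$ whenever $n_p(L_p)\geq3$.
\end{enumerate}
Let now $\lambda,\nu\in\Iso_0(L')$ lie in the class $\delta$.
\begin{enumerate}
\item[(ii)] We have $\nu\in\Gamma(L)\lambda$ if and only if $[\nu:\lambda]=1$.
\item[(iii)] As $\nu$ runs through $\Iso_0(L')\cap(\lambda+NL)$, the values $[\nu:\lambda]$ are exactly the elements of $F_\delta(N)$.
\item[(iv)] If $2\delta=0$, then $[-\lambda:\lambda]=\varepsilon_\delta$.
\end{enumerate}
In particular, $\nu\mapsto[\nu:\lambda]$ induces a bijection $\pi_L^{-1}(\delta)\to F_\delta$.
\end{thm}

\begin{proof}
(i) The condition is necessary. Given $x$, choose $y\in L_p$ with $(x,y)=1$. By Hensel's lemma $q(x+ty)=q(x)+t+t^2q(y)$ has a zero $t\in p\IZ_p$. So the condition at $p$ is equivalent to the existence of a primitive isotropic $\lambda_p\in L'_p$ in $\delta+L_p$. If $n_p(L_p)\geq3$, then $L_p$ splits a hyperbolic plane with standard basis $e_1,e_2$. We can then take $\lambda_p=e_1-q(x)e_2+x$ for any $x\in\delta+L_p$ orthogonal to this plane.

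Assume that all $\lambda_p$ exist. Fix $\lambda_0\in\Iso_0(L')$ and take $\lambda_p=\lambda_0$ for $p\nmid|D|$. By Witt's theorem and (S1) for the stabilizer of $\lambda_0$, there is a $g\in O(V)(\IA)$ with $\sigma(g)=1$ and $g_p\lambda_0=\lambda_p$ for all $p$. By (S2) we have $g=u\gamma$ with $u\in\calU_1$ and $\gamma\in O(V)$. The rational vector $\gamma\lambda_0$ equals $u_p^{-1}\lambda_p$ for all $p$. It therefore lies in $\Iso_0(L')$ and has class $\delta$.

(ii) One direction follows from \eqref{eq:sigmaGamma}. Let $[\nu:\lambda]=1$. By \eqref{eq:stab} we can choose $u\in\calU_1$ with $u\lambda=\nu$ and $\sigma(u)=(-1,-1)^j$, where $j\in\{0,1\}$. By Witt's theorem and (S1) there is a $g\in O(V)$ with $g\lambda=\nu$ and $\sigma(g)=(-1,-1)^j$. In particular $g\in O^+(V)$. Now $g^{-1}u\in H(\IA)$ lies in the kernel of $\sigma$. So (S2) gives $g^{-1}u=hu_1$ with $h\in H(\IQ)$, $\sigma(h)=1$ and $u_1\in\calU_1$. Then $gh=uu_1^{-1}$ lies in $O^+(V)\cap\calU_1=\Gamma(L)$ and maps $\lambda$ to $\nu$.

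(iii) The values lie in $F_\delta(N)$ by \eqref{eq:local}. Conversely let $u\in\calU_N$. There is an $h\in H(\IA)$ with $\sigma(h)=\sigma(u)$: use (S1) at the primes dividing $N_L$, and \eqref{eq:stab} and \eqref{eq:good} at the others. By (S2) for $V$ we have $uh^{-1}=u_1g$ with $g\in O(V)$, $u_1\in\calU_N$ and $\sigma(u_1)=1$. Then $\nu=g\lambda=u_1^{-1}u\lambda$ lies in $\Iso_0(L')\cap(\lambda+NL)$, and $[\nu:\lambda]$ is the class of $\sigma(u)$.

(iv) Apply Lemma \ref{lem:move} with $\nu=-\lambda$. Here $y=2\lambda\in L$ is isotropic, so at every prime we get $n(x,y)=(\lambda,x)=-1$.
\end{proof}

We now turn to smaller groups and to $l\leq2$.

\begin{lem}\label{lem:spinor}
Let $l\geq2$, and let $N$ be a multiple of $N_L$ which is odd or divisible by $8$. If $\lambda,\nu\in\Iso_0(L')$ are congruent modulo $NL$, then $\nu=u\lambda$ for some $u\in\calU_N$ with $\sigma(u)=1$.
\end{lem}

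\begin{proof}
Take $u$ from \eqref{eq:local}. For $p\mid N$ we have $\sigma(u_p)=1$. For $p\nmid N$ we correct $u_p$ by an element of the stabilizer of $\lambda$, using \eqref{eq:stab} and \eqref{eq:good}.
\end{proof}

For $l\geq3$, every arithmetic subgroup of $\Spin(V)(\IQ)$ is a congruence subgroup. Indeed, $\Spin(V)$ is absolutely almost simple, isotropic over $\IQ$ and of real rank $2$, so its congruence kernel is central \cite{Rag}. The metaplectic kernel is trivial because $\Spin(V)(\IR)$ is not topologically simply connected \cite[Main Theorem]{PrR}. We use this property only for part (ii) of the next theorem.

\begin{thm}\label{thm:separate}
In each of the following cases, any two vectors in $\Iso_0(L')$ that are congruent modulo $NL$ lie in the same $\Gamma$-orbit.
\begin{enumerate}[(i)]
\item $l\neq2$, $\Gamma=\Gamma(L)$ and $N=N_L$.
\item $l\geq3$, $\Gamma\subseteq O^+(L)$ is any subgroup of finite index, and $N$ is sufficiently divisible.
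\end{enumerate}
\end{thm}

\begin{proof}
Let $\lambda\equiv\nu\bmod NL$.

(i) For $l\geq3$ combine Lemma \ref{lem:spinor} and Theorem \ref{thm:cusps}(ii). Let $l=1$. Then $N$ is divisible by all primes dividing $|D|$. As the rank of $L$ is odd, $|D|$ is even and $8\mid N$. Choose $u\in\calU_N$ with $u\lambda=\nu$. For $p\mid N$ we have $\det(u_p)=1$. For $p\nmid N$ the lattice $K_{\delta,p}$ is unimodular of rank $1$, so by \eqref{eq:stab} we can arrange $\det(u_p)=1$ as well. Choose $g\in SO(V)$ with $g\lambda=\nu$. Since $SO(W)$ is trivial, $g^{-1}u$ lies in $W\otimes\IA\subseteq H(\IA)$. Hence $g^{-1}u\in h\,\calU_N$ for some $h\in W$. Then $gh\in SO(V)\cap\calU_N$ maps $\lambda$ to $\nu$. Its spinor norm is $\pm1$ and is a square in $\IQ_2$, so it is $1$. Thus $gh\in\Gamma(L)$.

(ii) The preimage of $\Gamma$ in $\Spin(V)(\IQ)$ contains all rational points of some compact open subgroup $\mathcal C=\prod_p\mathcal C_p$ of $\Spin(V)(\IA)$. The image of $\mathcal C_p$ in $O(V_p)$ is open, and for almost all $p$ it is the kernel of $\sigma$ in $O(L_p)$. So for a sufficiently divisible multiple $N$ of $8N_L$, the kernel of $\sigma$ in $\calU_N$ lies in the image of $\mathcal C$. Lemma \ref{lem:spinor} gives $u\in\mathcal C$ with $u\lambda=\nu$. Witt's theorem and (S1) give $g\in\Spin(V)(\IQ)$ with $g\lambda=\nu$. The stabilizer $W\rtimes\Spin(W)$ of $\lambda$ has strong approximation, so $g^{-1}u\in h\,\mathcal C$ for a rational $h$ fixing $\lambda$. Then $gh$ is a rational point of $\mathcal C$ which maps $\lambda$ to $\nu$.
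\end{proof}

For $l=2$ the group $SO(W)$ is a torus, and strong approximation fails. We say that $\lambda,\nu\in\Iso_0(L')$ lie in the same \emph{spinor genus} if $\nu=u\lambda$ for some $u\in\calU_1$ with $\sigma(u)=1$. By \eqref{eq:sigmaGamma} a spinor genus is a union of orbits of $S\Gamma(L):=\Gamma(L)\cap SO(V)$. Let $\Cl^+(\Delta)$ be the narrow class group of the quadratic order of discriminant $\Delta>0$, where $\Delta$ may be a square.

\begin{lem}\label{lem:class}
Let $l=2$, let $\lambda\in\Iso_0(L')$ have order $m$ in $D$, and put $\Delta=|D|/m^2$. The $S\Gamma(L)$-orbits in the spinor genus of $\lambda$ are in bijection with the squares in $\Cl^+(\Delta)$.
\end{lem}

\begin{proof}
Let $x_1,x_2$ be a basis of $K=K_\delta$. The even Clifford ring $\calO=\IZ+\IZ x_1x_2$ has discriminant $|K'/K|=\Delta$. Conjugation identifies $SO(W)$ with $(\calO\otimes\IQ)^\times/\IQ^\times$, and the spinor norm with the norm. We claim that $\tilde O(K_p)\cap SO(W_p)$ is the image of $\calO_p^\times$. One inclusion follows from Lemma \ref{lem:generate}. Conversely, for $\alpha\in\calO_p^\times$ and $z\in K_p'$ we have $\alpha z-z\alpha\in K_p$, so $\alpha z\alpha^{-1}-z\in K_p\calO_p=K_p$. Put $SH=H\cap SO(V)$. From the claim, \eqref{eq:stab} and the density of $W$ in $W\otimes\IA$ we obtain
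$$\big(SH(\IQ)\cap O^+(V)\big)\bs SH(\IA)/\big(SH(\IA)\cap\calU_1\big)=\Cl^+(\Delta).$$

Write a vector in the spinor genus as $\nu=u\lambda=g\lambda$, with $u\in\calU_1$, $\sigma(u)=1$ and $g\in SO^+(V)$. Such a $g$ exists because $W$ is indefinite. The class of $g^{-1}u$ in $\Cl^+(\Delta)$ depends only on the orbit $S\Gamma(L)\nu$. Suppose that $\nu_1,\nu_2$ give the same class, say $g_2^{-1}u_2=hg_1^{-1}u_1u_0$. Then $g_2hg_1^{-1}=u_2u_0^{-1}u_1^{-1}$ lies in $S\Gamma(L)$ and maps $\nu_1$ to $\nu_2$. So the map from orbits to classes is injective.

Its image consists of the classes of those $h\in SH(\IA)$ whose spinor norm is a positive rational number. Indeed, given such an $h$, use (S1) to find $g_0\in SO^+(V)$ with $\sigma(g_0h)=1$. By (S2) we have $g_0h=g_1u$ with $g_1$ rational, $u\in\calU_1$ and $\sigma(g_1)=\sigma(u)=1$. Then $\nu=u\lambda=g_1^{-1}g_0\lambda$ maps to the class of $h$.

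Squares clearly belong to this image. Conversely, scalar ideles have trivial class, so a class in the image contains an idele $\alpha$ of positive rational norm. By Hasse's norm theorem we may assume that the norm is $1$. By Hilbert's Theorem 90 we then have $\alpha=\beta/\overline\beta$, which has the same class as $\beta^2$.
\end{proof}

\section{Surjectivity of the Theta Lift}

Theorems \ref{thm:periodic} and \ref{thm:separate} give

\begin{thm}\label{thm:all}
Let $l$, $\Gamma$ and $N$ be as in Theorem \ref{thm:separate}. Then every element of $\Eis_\kappa(\Gamma)$ is a lift of level $N$. For $\lambda\in\Iso_0(L')$ we have
$$\sum_{\nu\in\Gamma\lambda}h_s(\nu,Z)=\frac1{\xi_N(s)}\sum_{\beta\in\Iso(D_N)}\Bigg(\sum_{\substack{n\geq1\\n\beta\in\Gamma\lambda+NL}}\frac{\mu(n)}{n^{2s+\kappa}}\Bigg)\Phi_{N,\beta}(Z,s).$$
\end{thm}

\begin{proof}
Every $\Gamma$-invariant function on $\Iso_0(L')$ is $N$-periodic. Apply \eqref{eq:inverse} to the characteristic function of $\Gamma\lambda$.
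\end{proof}

\begin{cor}\label{cor:FE}
In the same situation, let $f:\Iso_0(L')\to\IC$ be $\Gamma$-invariant of parity $\kappa$. Then $\calE_f(Z,s)$ is meromorphic in $s\in\IC$ and
$$\calE_f(Z,s)=\calE_{S(s)f}(Z,1-k-s),$$
where $S(s)f$ is the $\Gamma$-invariant function
$$S(s)f=\frac{\xi_N(1-k-s)}{\xi_N(s)}\,\calZ(l-2s-\kappa)\,C_N(s)\,\calZ(2s+\kappa)^{-1}f.$$
\end{cor}

\begin{proof}
Formula \eqref{eq:inverse} continues $\calE_f$ for every $N$-periodic $f$, and then \eqref{eq:lift} holds on all of $\IC$. Apply the functional equation of Lemma \ref{lem:unfold} to the right-hand side of \eqref{eq:inverse}, and use \eqref{eq:lift} at $1-k-s$. The function $S(s)f$ is invariant because the three operators commute with $O(D_N)$.
\end{proof}

We now determine the sufficient levels for $\Gamma(L)$.

\begin{thm}\label{thm:criterion}
Let $l\geq3$ and $N\geq1$. The lifts of level $N$ in $\Eis_\kappa(\Gamma(L))$ form a space of dimension
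$$\frac12\sum_{\substack{\delta\in I_L\\2\delta\neq0}}[F_\delta:F_\delta(N)]+\sum_{\substack{\delta\in I_L\\2\delta=0}}\#\big\{\chi\in\operatorname{Hom}(F_\delta/F_\delta(N),\{\pm1\})\mid\chi(\varepsilon_\delta)=(-1)^\kappa\big\}.$$
Replacing all $F_\delta(N)$ by the trivial group gives the dimension of $\Eis_\kappa(\Gamma(L))$. The two spaces coincide if and only if the following holds for all $\delta\in I_L$:
\begin{enumerate}[(a)]
\item $F_\delta(N)=1$, if $2\delta\neq0$;
\item $F_\delta(N)\subseteq\{1,\varepsilon_\delta\}$, if $2\delta=0$ and $\kappa$ is even;
\item $F_\delta(N)=1$ or $\varepsilon_\delta=1$, if $2\delta=0$ and $\kappa$ is odd.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:indep} we may identify $\Eis_\kappa(\Gamma(L))$ with the $\Gamma(L)$-invariant functions $f$ of parity $\kappa$. By Theorem \ref{thm:periodic} the lifts of level $N$ are the $N$-periodic ones. Theorem \ref{thm:cusps} identifies an invariant function with a family of functions $f_\delta$ on the elementary abelian $2$-groups $F_\delta$, $\delta\in I_L$. By part (iii) of that theorem, $f$ is $N$-periodic exactly when each $f_\delta$ is invariant under $F_\delta(N)$.

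If $2\delta\neq0$, the parity determines $f_{-\delta}$ from $f_\delta$ and puts no condition on $f_\delta$. If $2\delta=0$, then by part (iv) we have $\varepsilon_\delta\in F_\delta$, and the parity condition is $f_\delta(\varepsilon_\delta x)=(-1)^\kappa f_\delta(x)$. The characters $\chi$ with $\chi(\varepsilon_\delta)=(-1)^\kappa$ are a basis of such functions. This gives the dimensions and condition (a).

For even $\kappa$ these characters have the common kernel $\{1,\varepsilon_\delta\}$, which gives (b). For odd $\kappa$ there are none if $\varepsilon_\delta=1$, and otherwise they generate the character group. This gives (c).
\end{proof}

Since $\varepsilon_\delta\in F_\delta$ for $2\delta=0$, the case $N=1$ is the criterion stated in the introduction. From now on $U$ denotes the hyperbolic plane, with standard basis $e_1,e_2$.

\begin{cor}\label{cor:bij}
Let $l\geq3$ and consider the lift of level $1$.
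\begin{enumerate}[(i)]
\item It is surjective for all $\kappa$ if and only if $\pi_L$ is injective.
\item If $D$ is generated by $l-2$ elements, it is bijective for all $\kappa$.
\item Let $L=U\oplus K$. It is bijective for all $\kappa$ if and only if $\Sigma(K_p)=\Omega_p$ for all primes $p$, with the possible exception of one prime at which $\Sigma(K_p)$ has index $2$ and does not contain $(-1,-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
For $N=1$, conditions (b) and (c) together say $F_\delta=1$, which proves (i). In (ii) we have $N_L=1$, so all $G_\delta$ are trivial by \eqref{eq:good}. Moreover $I_L=\Iso(D)$ by Theorem \ref{thm:cusps}(i), so the lift is injective by Theorem \ref{thm:periodic}.

In (iii) the vectors $e_1-q(x)e_2+x$ with $x\in K'$, $q(x)\in\IZ$ show $I_L=\Iso(D)$. Lemma \ref{lem:table} gives $F_\delta=G_\delta$. The lattice $K_\delta$ lies in the genus of the overlattice $K+\IZ\delta$. So $\Sigma(K_p)\subseteq\Sigma(K_{\delta,p})$ by Lemma \ref{lem:generate}, and $G_\delta$ is a quotient of $G_0$. The stated condition says that $G_0$ is trivial.
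\end{proof}

For instance, (ii) applies to $U\oplus U(2)\oplus A_2(-1)$. This lattice does not split two hyperbolic planes, even over $\IZ_2$, because $U\oplus A_2$ is not split modulo $2$.

\begin{cor}\label{cor:prime}
Let $l\geq3$, let $L$ have prime level $p$ and let $|D|=p^n$. The lift of level $1$ is surjective unless $p$ is odd, $(-1)^\kappa=\left(\frac{-1}p\right)$ and one of the following holds:
\begin{enumerate}[(i)]
\item $n=l$ and $L$ splits a hyperbolic plane;
\item $n=l-1$ and $l\equiv2,4\bmod8$.
\end{enumerate}
In these cases its cokernel has dimension $1$.
\end{cor}

\begin{proof}
By \eqref{eq:good} only the prime $p$ contributes to $G_\delta$. Write $L_p=M_0\oplus M_1(p)$ with $M_0,M_1$ even unimodular over $\IZ_p$. An isotropic $\delta\neq0$ is represented by a primitive isotropic vector in the dual of $M_1(p)$. So $K_{\delta,p}\cong M_0\oplus M_2(p)$, where $M_1\cong U\oplus M_2$. Lemma \ref{lem:table} gives $\Sigma(K_{\delta,p})=\Sigma(L_p)$, and hence $F_\delta=1$.

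We have $0\in I_L$ if and only if $L=U\oplus K$ for some $K$, and by Theorem \ref{thm:cusps}(i) this is automatic for $n\leq l-1$. Assume that it holds. Then $F_0=\Omega_p/\langle\Sigma(K_p),(-1,-1)\rangle$ and $n_p(K_p)=l-n$. By Lemma \ref{lem:table}, $F_0$ is trivial if $l-n\geq2$ or $p=2$. Let $p$ be odd. For $n=l$ the group $F_0$ has order $2$.

For $n=l-1$ let $ax^2$ be the unimodular component of $K_p$. Then $F_0$ has order $2$ if $\left(\frac{-a}p\right)=1$ and is trivial otherwise. The even lattice $K'(p)$ has signature $(1,l-1)$ and the discriminant form $ax^2/p$ on $\IZ/p\IZ$. Let $\epsilon_p$ be $1$ or $i$ according as $p\equiv1$ or $3\bmod4$. Milgram's formula gives $\left(\frac ap\right)\epsilon_p=e\left(\frac{2-l}8\right)$, that is, $\left(\frac{-a}p\right)=\epsilon_p\,e\left(\frac{2-l}8\right)$. This real number equals $1$ exactly for $l\equiv2,4\bmod8$.

When $F_0$ has order $2$, its non-trivial character takes the value $\left(\frac{-1}p\right)$ at $\varepsilon_0$. Theorem \ref{thm:criterion} finishes the proof.
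\end{proof}

In signature $(2,2)$ we have

\begin{thm}\label{thm:two}
Let $l=2$ and let $f$ be $\Gamma(L)$-invariant of parity $\kappa$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\calE_f$ is a lift of some level.
\item $f$ is constant on every spinor genus.
\item $\calE_f$ is a lift of level $N_L$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), so that $f$ is $N$-periodic for some $N$. Let $\nu=u\lambda$ with $u\in\calU_1$ and $\sigma(u)=1$. By (S2) we have $u=u_1\gamma$ with $u_1\in\calU_N$ and a rational $\gamma$ satisfying $\sigma(\gamma)=1$. Then $\gamma\in\Gamma(L)$ and $\nu\equiv\gamma\lambda\bmod NL$, so $f(\nu)=f(\lambda)$. If (ii) holds, then $f$ is $N_L$-periodic by Lemma \ref{lem:spinor}, and Theorem \ref{thm:periodic} gives (iii). Clearly (iii) implies (i).
\end{proof}

\begin{exmpl}\label{ex:two}
Let $L=U\oplus U(7)$, let $\lambda=e_1$ lie in the first summand, and let $\kappa$ be even. Here $\Cl^+(49)\cong(\IZ/7\IZ)^\times$. By Lemma \ref{lem:class} the spinor genus of $\lambda$ consists of three orbits of $S\Gamma(L)$. The group $\pm\Gamma(L)$ permutes the spinor genera and contains $S\Gamma(L)$ as a normal subgroup of index dividing $4$. So the number of these three orbits contained in $\pm\Gamma(L)\lambda$ divides $4$, and one of them is missed. Hence $\calE_{\kappa,\lambda}$ is not a lift of any level.
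\end{exmpl}

\begin{exmpl}
Let $p$ be an odd prime and $L=U\oplus K$ with $K=U(p)\oplus E_8(-p)$. Let $\nu=ae_1+be_2+x\in L$, $x\in K$, be isotropic and primitive in $L'$. Then $p$ divides exactly one of $a,b$. Lemma \ref{lem:move} shows that $[\nu:e_1]$ is the class of $(-1,-b)\in\Omega_p$ if $p\nmid b$, and of $(1,a)$ if $p\mid b$. So for $(-1)^\kappa=\left(\frac{-1}p\right)$ the cokernel in Corollary \ref{cor:prime} is spanned by
$$\sum_{\nu=ae_1+be_2+x\,\in\,L\cap\Iso_0(L')}\left(\frac{a+b}p\right)h_s(\nu,Z).$$
This series is a lift of level $p=N_L$.
\end{exmpl}

\begin{exmpl}\label{ex:sharp}
Let $l\geq3$ and $m=8p_1\cdots p_t$ with distinct odd primes $p_i$. Put $K=U(m)\oplus A_{l-2}(-m)$ and $L=U\oplus K$. Then $N_L=m$. The group
$$F_0=\Big(\prod_{p\mid m}\Omega_p\Big)\Big/\langle(-1,-1)\rangle$$
has order $4^{t+1}$, and $\varepsilon_0\neq1$. In every weight the cokernel of the lift of level $1$ therefore has dimension at least $2\cdot4^t-1$.

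If some $p_i$ does not divide $N$, then $\calU_{N,p_i}$ contains a reflection. If $8\nmid N$, then $\calU_{N,2}$ contains the isometry $e_1\mapsto5e_1$, $e_2\mapsto\frac15e_2$, which has $\sigma=(1,5)$. In both cases $F_0(N)\not\subseteq\{1,\varepsilon_0\}$. Hence all Eisenstein series of weight $\kappa$ for $\Gamma(L)$ are lifts of level $N$ if and only if $N_L$ divides $N$.
\end{exmpl}

\end{document}
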